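# Robustness of Starobinsky inflation in the complete two-field scalar-tensor model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-loop extension of the Starobinsky model by a massive scalar coupled to the Einstein tensor. Its robustness has been tested numerically on a small grid of initial data, with the derivative coupling $\beta$ omitted from the background. We retain this coupling and the full one-loop potential, and find an exact Lyapunov function. We prove that an explicit region below the inflationary plateau is invariant, contains no attractor other than Minkowski space, and is free of ghost and gradient instabilities at all times. For the benchmark masses this holds for $|\beta|\le10^6$ and field amplitudes of several Planck masses. We also prove that the Starobinsky branch attracts this region during inflation once the mass ratio exceeds a threshold. The threshold is $1/\sqrt2$, up to explicitly bounded corrections, rather than the value $1$ suggested by the scan. Finally, we integrate the slow-roll system for any ghost-free coupling and derive the correction to the curvature spectrum analytically.

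## 1 Introduction

The Starobinsky model [1] accounts for the *Planck* measurements of the primordial spectra with a single mass scale [2]. The ACT DR6 data, combined with other probes, prefer a slightly higher spectral index [3]. It is therefore useful to know which corrections can move the predictions of the model.

An economical correction is an additional massive scalar $\chi$ that interacts only with gravity. At one loop it acquires a modified potential and a kinetic coupling to the Einstein tensor, with coefficient $\beta$ [4,5]. Latosh [6] recently studied inflation in this model numerically. He used 49 initial conditions with $|\chi|\le0.1\,m_{\rm P}$, five mass ratios $\mu=m_\chi/m_0$ between $0.9$ and $1.1$, and $|\beta|\le1$. He found that the branch $\chi=0$ attracts the sample over eight e-folds if $\mu\ge1$. He also found stable perturbations and a relative change of the scalar amplitude below $4\times10^{-7}$. The derivative coupling was left out of the background, and the global dynamics was left open.

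For $\beta=0$ and a quadratic potential the model is much older [7,8]. Gottlöber, Mücket and Starobinsky [9] give its leading slow-roll solution, in which $\mu=1/\sqrt2$ is already a special value, and its leading curvature spectrum. Numerical studies appear in [10,11], and related insensitivity of multifield plateau models is discussed in [12]. These works contain neither the derivative coupling nor estimates beyond the slow-roll approximation.

Our main result has four parts.

1. The complete background equations have an exact Lyapunov function, which determines the fate of every solution in an explicit region below the plateau.
2. The distance to the branch obeys a nonlinear contraction bound for all admissible masses above a threshold near $\mu=1/\sqrt2$. Below the threshold it grows.
3. The propagation speeds have a short exact form, which proves stability throughout the same region.
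4. The slow-roll spectrum reduces to quadratures for any ghost-free $\beta$. We also find the next-to-leading term that dominates in most of the range studied in [6].

The first three parts are proved without approximation. The fourth is a slow-roll expansion. We perform no numerical integration.

Section 2 defines the model. Section 3 brings the background equations to a diagonal form and derives their global properties. Section 4 treats attraction during inflation, Section 5 treats the perturbations, and Section 6 discusses the results.

## 2 The model

We set $m_{\rm P}=1$ and use the auxiliary-field form of the action of [4–6],
$$
\Gamma=\int d^4x\sqrt{-g}\Big[\tfrac12FR-U-\tfrac12\big(g^{\mu\nu}+4\beta G^{\mu\nu}\big)\nabla_\mu\chi\nabla_\nu\chi-V\Big],\qquad U=\tfrac34m_0^2(F-1)^2 . \tag{1}
$$
Eliminating $F$ restores the term $R^2/(12m_0^2)$. With $r=\sqrt{1-16\chi^2}$, the one-loop potential is
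$$
V=\frac{m_\chi^2\chi^2}{2}+\frac{m_\chi^4}{256\pi^2}\Big[16(1+\ln4)\chi^2-4\ln2+\sum_\pm(1\pm r)^2\ln(1\pm r)\Big]. \tag{2}
$$
We differentiate it and use
$$
\frac{(1+r)\ln(1+r)-(1-r)\ln(1-r)}{r}=2+\int_0^1\ln(1-r^2t^2)\,dt .
$$
This gives a representation that is real for all $\chi$:
$$
V_\chi=m_\chi^2\chi\,(1-\nu),\qquad \nu=\frac{m_\chi^2}{8\pi^2}\int_0^1\ln\Big(1+\frac{16\chi^2t^2}{1-t^2}\Big)dt . \tag{3}
$$
The function $\nu$ increases with $|\chi|$ and satisfies $0\le\nu\le m_\chi^2(1+16\chi^2)/(8\pi^2)$.

Fix a number $F_{\rm m}>1$, which will be the largest allowed value of $F$. The exact results below assume
$$
M^2\equiv\max(m_\chi^2,\,m_0^2F_{\rm m})\le10^{-4},\qquad \eta\equiv|\beta|M^2\le10^{-2}. \tag{4}
$$
For $m_0=10^{-5}$, $F_{\rm m}=100$ and $\mu\le10$, this allows $|\beta|\le10^6$. On the interval $\chi^2\le4F_{\rm m}/\mu^2$, Eq. (3) and $V(0)=0$ imply
$$
\nu\le M^2,\qquad \tfrac12m_\chi^2\chi^2(1-\nu)\le V\le\tfrac12m_\chi^2\chi^2,\qquad V_\chi^2\le2m_\chi^2V . \tag{5}
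$$

## 3 Diagonal form of the background equations

We stay in the frame of (1). For a flat cosmological metric with lapse $\ell$ and $H=\dot a/a$, the Lagrangian is
$$
a^3\Big[\big(\tfrac12\dot\chi^2-3FH^2-3H\dot F\big)\ell^{-1}-6\beta H^2\dot\chi^2\ell^{-3}-(U+V)\ell\Big].
$$
We introduce
$$
K=1-12\beta H^2,\quad G=F+2\beta\dot\chi^2,\quad p=K\dot\chi,\quad \Pi=\dot F+2HG,\quad \mathcal E=\tfrac12K\dot\chi^2+V . \tag{6}
$$
Variation with respect to $F$, $\chi$, $a$ and $\ell$ gives, at $\ell=1$,
$$
\dot H=\tfrac12m_0^2(F-1)-2H^2,\qquad \dot p=-3Hp-V_\chi,\qquad \dot\Pi=3H\dot F-p\dot\chi, \tag{7}
$$
$$
3H\Pi-3FH^2=U+\mathcal E . \tag{8}
$$
Equations (6) and (7) form a first-order system for $(F,H,\Pi,\chi,p)$. It is regular for $K>0$ and preserves the constraint (8). The Starobinsky branch is the invariant surface $\chi=p=0$.

For minimally coupled fields the energy density is a standard Lyapunov function (see, e.g., [13]). The derivative coupling cannot be removed by a conformal transformation, but an analogue exists. Define
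$$
\mathcal H=\frac{\Pi}{2F^{3/2}},\qquad Z=\Pi-2FH .
$$
At $\beta=0$, $\mathcal H$ is the Einstein-frame Hubble rate. For every $\beta$, the constraint (8) becomes
$$
3F^2\mathcal H^2=\frac{3Z^2}{4F}+U+\mathcal E . \tag{9}
$$
Differentiation with (7) gives two exact identities:
$$
-2F^{3/2}\dot{\mathcal H}=\frac{3}{2F}\big(\dot F+2\beta H\dot\chi^2\big)^2+\Big(K-\frac{6\beta^2H^2\dot\chi^2}{F}\Big)\dot\chi^2, \tag{10}
$$
$$
\dot{\mathcal E}=-3H\dot\chi^2\,(K-4\beta\dot H). \tag{11}
$$

Let $\mathcal D$ be the part of the constraint surface on which
$$
F>0,\qquad K>0,\qquad \chi^2\le\frac{4F_{\rm m}}{\mu^2},\qquad 0\le\mathcal H\le\frac{m_0}{2}\Big(1-\frac1{F_{\rm m}}\Big). \tag{12}
$$
The plateau lies at $\mathcal H=m_0/2$. No slow-roll condition is imposed. For $F_{\rm m}=100$, the region contains the initial data of [6] and amplitudes up to $|\chi|\simeq8.5/\mu$.

Every term on the right of (9) is non-negative in $\mathcal D$. Bounding $U$, $Z$ and $\mathcal E$ in turn gives
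$$
\tfrac12<F\le F_{\rm m},\qquad 0\le H\le\frac{\Pi}{F}\le m_0\sqrt F\le M,\qquad \mathcal E\le\tfrac34m_0^2(2F-1). \tag{13}
$$
Off the branch $\mathcal E>0$, so $|Z|<\Pi$ and $H>0$. Combining (13) with (4), (5) and (7), we obtain
$$
|K-1|\le12\eta,\qquad|\dot H|\le2M^2,\qquad|\beta|\dot\chi^2\le3.5\,\eta F,\qquad\chi^2\le3.1F_{\rm m}/\mu^2 . \tag{14}
$$

The first three conditions in (12) therefore hold with a margin, and $\mathcal D$ is compact. The last bracket in (10) is at least $1-12\eta-21\eta^2>0$, so $\mathcal H$ cannot increase. The set $\mathcal H=0$ consists of the Minkowski equilibrium alone. Hence no solution leaves $\mathcal D$. In (11) we have $K-4\beta\dot H\ge1-20\eta>0$, so $\mathcal E$ cannot increase either.

By LaSalle's invariance principle [14], every solution approaches the largest invariant set on which $\dot{\mathcal H}=0$. On this set $\dot\chi=\dot F=0$, and (7) forces $\chi=0$ and constant $H$. Equations (7) and (8) then read $4H^2=m_0^2(F-1)$ and $4FH^2=m_0^2(F-1)^2$. Their only solution is $F=1$, $H=0$. We have proved the following statement.

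**Result 1.** *Under (4), every solution starting in $\mathcal D$ exists for all later times, remains in $\mathcal D$, and tends to Minkowski space. Both $\mathcal H$ and the transverse energy $\mathcal E$ are non-increasing, for every $\mu>0$ allowed by (4).*

A restriction on $\beta$ is unavoidable. On the plateau $K\simeq1-3\beta m_0^2F$, so $\chi$ becomes a ghost once $\beta m_0^2F\gtrsim1/3$.

## 4 Slow-roll regime

Decay of $\mathcal E$ does not yet make the branch an attractor, because the inflationary background decays too. We now compare the two rates. A prime denotes $d/d\ln a$, and
$$
h=\frac{3H^2}{m_0^2},\quad v=-h',\quad n=h-\frac v3,\quad w=\frac{\chi'}{3},\quad \Omega=\frac{\frac12(3K-2)\dot\chi^2+V}{3H^2}. \tag{15}
$$
On the branch, $h$ and $n$ approximate the number of remaining e-folds. The first equation in (7) says $F=1+(4h-v)/3$. The constraint and the $\chi$ equation become, exactly,
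$$
\frac{v'}3=1-v-\Omega-\frac{v^2}{12h},\qquad n'=-1+\Omega+\frac{v^2}{12h},\qquad w'=-(3-\sigma)w-\kappa\chi, \tag{16}
$$
where
$$
\sigma=\frac vh\Big(\frac32-\frac1K\Big),\qquad \kappa=\frac{\mu^2(1-\nu)}{Kh}. \tag{17}
$$
We write $\lambda=2\mu^2$. In $\mathcal D$,
$$
\lambda_-\le2\kappa h\le\lambda_+,\qquad \lambda_-=\lambda\,\frac{1-M^2}{1+12\eta},\qquad\lambda_+=\frac{\lambda}{1-12\eta}. \tag{18}
$$
We consider $h\ge5$, which excludes only about the last five e-folds, and put $x=1/h$.

We first show that $v$ becomes bounded. Equations (13) and (14) give
$$
0\le\Omega\le\frac{1.22\,\mathcal E}{m_0^2h}\le1.22\,\frac{3+8h-2v}{4h}.
$$
Inserting $\Pi\le m_0F^{3/2}$ into (8) gives $(\sqrt F-2H/m_0)^2\le2$. Hence $-v\le3+4\sqrt{6h}\le5h$.

For $v\ge2$, Eq. (16) gives $v'\le-3(v-1)$. For $v=-s$ with $2\le s\le5h$, it gives
$$
\frac{v'}3\ge1+s-1.22\Big(2+\frac{3+2s}{4h}\Big)-\frac{s^2}{12h}.
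$$
The right-hand side is concave in $s$ and exceeds $(s-1.9)/3$ at both endpoints. Thus $|v|'\le-(|v|-1.9)$ whenever $|v|\ge2$. As long as $h\ge5$, every solution enters the strip
$$
|v|\le2 \tag{19}
$$
within $\ln(10|v_0|)$ e-folds and stays there. Here $v_0$ is the initial value. In the strip $|\sigma|\le1.22x$.

Next we add a cross term to the transverse energy, as is usual for a damped oscillator. With $\xi=\chi+w$, define
$$
\mathcal L=\xi^2+w^2+\mathcal W,\qquad \mathcal W=\frac{4V}{9KH^2},\qquad d^2=\frac{\mathcal L}{n+c},\qquad c=\lambda_-+4 . \tag{20}
$$
By (5), $0\le\mathcal W\le0.67\kappa\chi^2$.

Reference [6] uses the distance $d_\perp^2=(\chi^2+P_z^2)/F$, where $P_z=\chi'/(1+F'/2F)$. In the strip $F\ge7$, $|F'|<3$, and $F$ is comparable to $n+c$. The ratio $d/d_\perp$ is therefore bounded above and below by positive constants depending only on $\mu$.

Equations (16) give
$$
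\mathcal L'=-2\kappa\chi^2+2\sigma\chi w-(6-4\sigma)w^2+\tau\mathcal W,\qquad \tau=\frac vh\Big(2-\frac1K\Big), \tag{21}
$$
with $|\tau|\le2.22x$.

Suppose that $\lambda_-\ge1$, and set
$$
\kappa_0=\tfrac12\lambda_-x\le\kappa,\qquad \Lambda=\frac{2\kappa_0}{1+2\kappa_0+3x}=\frac{\lambda_-}{h+\lambda_-+3}.
$$
Since $x\le1/5$, these quantities obey
$$
\Lambda<1,\qquad\Lambda\le2\kappa_0,\qquad x\le1.8\Lambda,\qquad \kappa_0x\le\Lambda(0.8x+0.2\kappa_0).
$$
From (21),
$$
-(\mathcal L'+\Lambda\mathcal L)\ge a_1\chi^2-2(\Lambda+\sigma)\chi w+a_2w^2,
$$
where
$$
\begin{aligned}
a_1&=\kappa\big[2-0.67(\Lambda+2.22x)\big]-\Lambda\\
&\ge\Lambda(2\kappa_0+3x)-0.67\kappa_0\Lambda-1.49\kappa_0x\;\ge\;\Lambda(\kappa_0+1.8x),\\
a_2&=6-4\sigma-2\Lambda\ge3 .
\end{aligned}
$$
Moreover, $(\Lambda+\sigma)^2\le\Lambda(2\kappa_0+5.12x)\le a_1a_2$. The quadratic form is non-negative, so $\mathcal L'\le-\Lambda\mathcal L$.

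Finally, $\Lambda\ge\lambda_-/(n+c)$ and $n'\ge-1$. It follows that
$$
(\ln d^2)'\le-\frac{\lambda_--1}{n+c},\qquad d^2\le d_0^2\Big(\frac{n+c}{n_0+c}\Big)^{\lambda_--1}. \tag{22}
$$
The subscript $0$ refers to any earlier time in the strip. The estimate also covers heavy fields, for which the power law turns into exponential decay.

Suppose instead that $\lambda_+<1$, so that $\kappa\le x/2$. For $\vartheta=w/\xi$, Eq. (16) gives
$$
(\ln|\xi|)'=-\kappa+(\sigma+\kappa)\vartheta,\qquad \vartheta'=-(3-\sigma-2\kappa)\vartheta-\kappa-(\sigma+\kappa)\vartheta^2 .
$$
The cone $|\vartheta|\le x/2$ is invariant, because on its boundary
$$
(|\vartheta|-x/2)'\le\tfrac12x\,(-2+4.22x+0.86x^2)<0 .
$$
Inside the cone $(\ln\xi^2)'\ge-\lambda_+x-1.72x^2$. Using $nx\le1+2x/3$ and (16), we find
$$
\big(\ln(\xi^2/n)\big)'\ge\frac{1-\lambda_+-\Omega-3x}{n}.
$$

Take initial data with $\dot\chi=0$ and $\chi\ne0$. They lie in the cone and have $\mathcal L_0\le1.07\xi_0^2$. Also $\mathcal L\ge\xi^2$ and $n/(n+c)\ge13/28$. As long as $\Omega+3x\le1-\lambda_+-\gamma$ for some $\gamma>0$, we obtain
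$$
d^2\ge0.4\,d_0^2\,(n_0/n)^{\gamma}. \tag{23}
$$
Since $\mathcal E$ does not increase, this condition holds at large $h$ for all sufficiently small displacements. This completes the proof of the second statement.

**Result 2.** *Assume (4). While $h\ge5$, every solution in $\mathcal D$ enters the strip (19) and remains there. If $\lambda_->1$, its distance from the branch then decreases monotonically and obeys (22). If $\lambda_+<1$, arbitrarily small displacements are amplified according to (23).*

For the parameters of [6], $\lambda_\pm$ differ from $2\mu^2$ by about one part in $10^7$. To this accuracy the threshold is $\mu=1/\sqrt2$.

The apparent threshold $\mu=1$ has a simple origin. At leading order $w$ decays within a few e-folds, while $\xi\propto n^{\mu^2}$. The largest value of $|\xi|/\sqrt{\chi^2+\chi'^2}$ is $\sqrt{10}/3$. Between 68 and 60 e-folds before the end, the largest ratio of final to initial $d_\perp$ is therefore
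$$
\max R_\perp\simeq\frac{\sqrt{10}}3\Big(\frac{60}{68}\Big)^{\mu^2-1/2}. \tag{24}
$$
This crosses unity between $\mu=0.95$ and $\mu=1$ (see Table 1). The crossing depends on the chosen norm and interval.

## 5 Power spectra of perturbations

The action (1) belongs to the class of [15], with $G_2=X-U-V$, $G_4=F/2$ and $G_{5\chi}=2\beta\chi$, where $X=-\frac12(\nabla\chi)^2$. Its tensor modes have kinetic coefficient $G$ and gradient coefficient $F-2\beta\dot\chi^2$.

For scalar modes we use flat slices, with lapse $1+\alpha$ and shift $\partial_i\psi$. Put $B=8\beta H\dot\chi$ and $2\Theta=\Pi+B\dot\chi$. Equation (29) of [15] then gives the quadratic action $\int dt\,d^3x\,a^3L$, with
$$
\begin{aligned}
L={}&\big(\tfrac12K\dot\chi^2-6H\Theta+3GH^2\big)\alpha^2+\tfrac12K\,\delta\dot\chi^2-\tfrac34m_0^2\,\delta F^2-\tfrac12V_{\chi\chi}\,\delta\chi^2\\
&-\alpha\big[p\,\delta\dot\chi-3H(\delta\dot F+B\,\delta\dot\chi)+3(\dot H+H^2)\delta F+V_\chi\delta\chi\big]\\
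&+a^{-2}\big[\mathcal C\,\partial^2\psi-\alpha\,\partial^2(\delta F+B\,\delta\chi)-\tfrac12(K-8\beta\dot H)(\partial\delta\chi)^2\big],
\end{aligned} \tag{25}
$$
$$
\mathcal C=\delta\dot F+B\,\delta\dot\chi-H\,\delta F+p\,\delta\chi-2\Theta\alpha . \tag{26}
$$

The kinetic terms are diagonalised by the substitution
$$
\delta F=\Pi Y-BS,\qquad \delta\chi=S+\dot\chi Y,
$$
for which $\delta F+B\,\delta\chi=2\Theta Y$. With (7), the momentum constraint $\mathcal C=0$ becomes
$$
\alpha=\dot Y+\frac{H(\dot G-HG)}{\Theta}\,Y+\frac{p+HB-\dot B}{2\Theta}\,S . \tag{27}
$$
On the constraint, the first two lines of (25) reduce to
$$
\tfrac12K(\delta\dot\chi-\dot\chi\alpha)^2+3GH^2\alpha^2-\alpha\,(3\dot H\,\delta F-\dot p\,\delta\chi)-\tfrac34m_0^2\,\delta F^2-\tfrac12V_{\chi\chi}\,\delta\chi^2 . \tag{28}
$$
The terms with two time derivatives are $3GH^2\dot Y^2+\frac12K\dot S^2$. The canonical fields are thus $q_1=\sqrt{6G}\,HY$ and $q_2=\sqrt K\,S$.

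After one integration by parts in time, the last line of (25) becomes
$$
-\frac1{2a^2}\big[D_{YY}(\partial Y)^2+2D_{YS}\,\partial Y\!\cdot\partial S+D_{SS}(\partial S)^2\big].
$$
The background equations simplify its coefficients to
$$
\begin{aligned}
D_{YY}&=2\dot\Theta+2H\Theta-4H(\dot G-HG)+(K-8\beta\dot H)\dot\chi^2=6GH^2+8\beta H^2\dot\chi^2,\\
D_{YS}&=(K-8\beta\dot H)\dot\chi-p-HB+\dot B=8\beta H(\ddot\chi-H\dot\chi),\\
D_{SS}&=K-8\beta\dot H .
\end{aligned}
$$
The values of $c_s^2-1$ are therefore exactly the eigenvalues of
$$
\beta\begin{pmatrix}\dfrac{4\dot\chi^2}{3G}&\dfrac{8(\ddot\chi-H\dot\chi)}{\sqrt{6GK}}\\[3mm]\dfrac{8(\ddot\chi-H\dot\chi)}{\sqrt{6GK}}&-\dfrac{8\dot H}{K}\end{pmatrix},\qquad\text{while}\qquad c_T^2-1=-\frac{4\beta\dot\chi^2}{G}. \tag{29}
$$

In $\mathcal D$, Eqs. (13) and (14) give $K\ge0.88$, $G\ge0.93F$ and $2\Theta\ge(1-28\eta)\Pi$. The diagonal entries in (29) are at most $5.1\eta$ and $18.2\eta$ in modulus. For the remaining entry we use
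$$
\ddot\chi-H\dot\chi=-\Big(4-\frac{24\beta\dot H}{K}\Big)H\dot\chi-\frac{V_\chi}{K}.
$$
By (5) and the Cauchy–Schwarz inequality, its modulus is at most $5M\sqrt{2\mathcal E}\le5M^2\sqrt{3F}$. The off-diagonal entry is then at most $31.3\eta$, and the row sums bound the eigenvalues.

**Result 3.** *Under (4), the tensor mode and both scalar modes have positive kinetic and gradient terms throughout $\mathcal D$, with*
$$
|c_s^2-1|\le50\eta\le\tfrac12,\qquad|c_T^2-1|\le16\eta . \tag{30}
$$

Flat slicing degenerates at the zeros of $H$. These occur only on the branch, and (29) extends to them continuously. By Result 1, the bounds hold during inflation and all subsequent oscillations.

As a check, take the initial corner of the scan in [6]: $h\simeq68$, $\chi=\chi'=0.1$, $\beta=1$ and $m_0=10^{-5}$. Equation (29) gives $|c_s^2-1|\simeq3.9\times10^{-10}$ and $|c_T^2-1|\simeq1.0\times10^{-12}$. The maxima reported there are $3.93\times10^{-10}$ and $9.8\times10^{-13}$.

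We now turn to the curvature spectrum. From here on we neglect $\nu$ and expand in $1/h$ at fixed $\lambda>1$, $\Omega<1$ and $K>0$. We do not require $K$ to be close to one, so $\beta$ may exceed the limit in (4). Put $b=4\beta m_0^2$ and $y=\chi^2/4$. At leading order, (16) reduces to
$$
h'=-(1-\Omega),\qquad y'=-\frac\Omega K,\qquad \Omega=\frac{\lambda y}{h},\qquad K=1-bh . \tag{31}
$$
Since $(\ln\Omega)'=(1-\Omega-\lambda/K)/h$, the trajectory ends with $K\to1$ and $\Omega\to0$.

In terms of $u=h/K$, the orbit equation is linear: $du/dy=[1/(\lambda y)-b]\,u-1$. The orbit through $(h,y)$ and the number $N$ of remaining e-folds are
$$
u(s)=\frac hK\Big(\frac sy\Big)^{1/\lambda}e^{b(y-s)}+\int_s^y\Big(\frac st\Big)^{1/\lambda}e^{b(t-s)}dt,\qquad N=\int_0^y\frac{u(s)\,ds}{\lambda s\,[1+bu(s)]^2}. \tag{32}
$$

The fluctuations at Hubble exit follow from (27)–(29). In this expansion $\chi'$ and $B$ are $O(h^{-1/2})$, while $G\simeq4h/3$ and $\Pi\simeq2\Theta\simeq2HG$. Up to relative corrections $O(1/h)$, Eq. (28) becomes
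$$
\tfrac12(\dot q_1-Hq_1)^2-2H^2q_1^2+\tfrac12\dot q_2^2 .
$$
Integration by parts cancels the $q_1^2$ terms, and (29) gives $c_s^2=1+O(1/h)$. Hence $q_1$ and $q_2$ are independent light fields of amplitude $H/2\pi$. They displace the background by $\delta h=\sqrt{h/2}\,q_1$ and $\delta y=\sqrt{y/K}\,q_2$.

Outside the Hubble radius we use the $\delta N$ formula [16,17]. It applies here for the same reason as in Einstein gravity [18]. At zero wavenumber and $\psi=0$, Eq. (25) yields the linearised background equations. On their solutions $a^3\mathcal C$ is constant, being proportional to the symplectic product with a constant rescaling of $a$. Variations within the family (32) evolve slowly, so this constant vanishes for them. They are therefore the two growing modes, and
$$
\mathcal P_{\mathcal R}=\frac{m_0^2}{24\pi^2}\Big[h^2(\partial_hN)^2+\frac{2hy}{K}(\partial_yN)^2\Big], \tag{33}
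$$
evaluated at Hubble exit. At $\beta=0$ we have $N=h+y$ and $\mathcal P_{\mathcal R}=m_0^2(N^2-y^2)/(24\pi^2)$. These two special cases are Eqs. (5) and (9) of [9].

Let $\Delta=\mathcal P_{\mathcal R}/\mathcal P_{\mathcal R}^{\rm St}-1$ be the deviation from the Starobinsky spectrum at equal $N$. To first order in $y$, write $N=h+g(h)y$. Equation (31) requires $h\,dg/dh=\lambda(1-g/K)$. Its solution regular at $h=0$, inserted into (33), gives
$$
\Delta=\frac{\chi^2}{2N}\Big(1-\frac gK\Big)(\lambda-g),\qquad g=\lambda\int_0^1\frac{K\,t^{\lambda-1}\,dt}{K(1-t)+t}. \tag{34}
$$

For $K\le1$, the denominator lies between $\max(K,t)$ and $1$. Hence $K\le g\le\min\{1,\lambda K/(\lambda-1)\}$. For $K\ge1$, it lies between $1$ and $K$, so $1\le g\le K$. In that case $t^{\lambda-1}\le1$ also gives $g\le\lambda(1+\ln K)$. At this order, therefore,
$$
|\Delta|\le\frac{\chi^2}{2N}\max\Big\{\frac{\lambda}{\lambda-1},\ \lambda-1,\ \lambda\ln K\Big\}. \tag{35}
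$$
For the masses of [6], $N=60$ and $\chi^2\le0.02$, this is at most $5\times10^{-4}$ over the range $-10^8\le\beta\le3\times10^7$. The corresponding range in [6] was $|\beta|\le1$, with a tolerance of $10^{-3}$.

Expression (34) vanishes at $\beta=0$, so for small $\beta$ we need the next order in $1/N$. We compute it at $\beta=0$ in the Einstein frame, counting e-folds there as in [6]. Nakamura and Stewart [19] give
$$
\mathcal P_{\mathcal R}=\Big(\frac{\mathcal H}{2\pi}\Big)^2|\nabla N|^2\,\big[1-2\epsilon+0.7296\,(1-n_s)\big], \tag{36}
$$
where $\epsilon$ is the first Hubble slow-roll parameter. With $\varrho=3F/4$,
$$
|\nabla N|^2=\tfrac23\big[\varrho^2(\partial_\varrho N)^2+2\varrho y\,(\partial_yN)^2\big],\qquad
\mathcal H^2=\frac{m_0^2}{4(1-\epsilon/3)}\Big[\Big(1-\frac3{4\varrho}\Big)^2+\frac{3\lambda y}{4\varrho^2}\Big].
$$

Write $N=N_0(\varrho)+y\,g(\varrho)+O(y^2)$. The slow-roll expansion has the form
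$$
\frac{dN_0}{d\varrho}=1+\frac{A_0}{\varrho}+O(\varrho^{-2}),\qquad g=1+\frac{A_1}{\varrho}+O(\varrho^{-2}\ln\varrho)+O(\varrho^{-\lambda}).
$$
No logarithm accompanies $A_1$, because the homogeneous solution of the equation for $g$ is $\varrho^{-\lambda}$ and $\lambda\ne1$. That solution carries the dependence on the end of inflation.

At fixed $N$, the displacement shifts $\varrho$ by $-yg/(dN_0/d\varrho)$. The change of $\frac32|\nabla N|^2$ is then
$$
2\varrho y\Big[g^2-g\,\frac{d}{d\varrho}\Big(\varrho\frac{dN_0}{d\varrho}\Big)+\varrho\,\frac{dN_0}{d\varrho}\frac{dg}{d\varrho}\Big].
$$
The bracket vanishes at orders $1$ and $1/\varrho$, whatever the constants $A_0$ and $A_1$.

The factors containing $\epsilon$ and $n_s$ in (36) depend on $y$ only at order $y/N^3$, up to logarithms. The remaining contribution comes from the potential, $\delta\ln\mathcal H^2=3(\lambda-2)y/(4N^2)$. We add to it the $y^2$ term of (33) and the small-$b$ limit of (34), in which $g\simeq1-\lambda bh/(\lambda+1)$.

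**Result 4.** *For $\lambda>1$, the leading slow-roll spectrum is given by (32) and (33) for any ghost-free coupling. For $|b|N\ll1$, with $\chi$ taken at Hubble exit,*
$$
\Delta\simeq\frac{3(\mu^2-1)\chi^2}{8N^2}-\frac{\chi^4}{16N^2}-2\beta m_0^2\chi^2\,\frac{2\mu^2-1}{2\mu^2+1}. \tag{37}
$$

The omitted terms are smaller than $\chi^2/N^2$, $\chi^4/N^2$ or $b\chi^2$ by a factor $bN$, $N^{-1}\ln N$ or $N^{1-\lambda}$. The middle term is contained in [9]. To our knowledge the other two are new.

Call the three terms $\Delta_1$, $\Delta_2$ and $\Delta_3$. For $\chi^2\ll N$ we have $\chi^2\propto N^\lambda$ along the trajectory, so the tilt changes by
$$
\Delta n_s\simeq-\frac{(\lambda-2)\Delta_1+2(\lambda-1)\Delta_2+\lambda\Delta_3}{N}. \tag{38}
$$

Table 1 compares these formulas with the published scan. Its equal-sign corners reach Hubble exit with $\chi\simeq\frac{0.4}{3}(60/68)^{\mu^2}$.

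| $\mu$ | 0.90 | 0.95 | 1.00 | 1.05 | 1.10 |
|---|---|---|---|---|---|
| $\max R_\perp$, Eq. (24) | 1.014 | 1.002 | 0.990 | 0.978 | 0.964 |
| $\max R_\perp$, Ref. [6] | 1.018 | 1.007 | 0.996 | 0.984 | 0.972 |
| $10^7\Delta$, Eq. (37) | −2.9 | −1.5 | 0.0 | 1.4 | 2.8 |
| $10^7\max\lvert\Delta\rvert$, Ref. [6] | 1.46 | 1.20 | 1.22 | 2.44 | 3.67 |

*Table 1. The analytic estimates and the numerical values reported in [6].*

The moduli of $\Delta$ differ by less than $1.5\times10^{-7}$. The convergence test in [6] indicates an initial-surface error of order $(aH/k)^2\simeq2\times10^{-7}$, so this comparison checks consistency only. Equation (38) gives $|\Delta n_s|\lesssim2\times10^{-9}$ on the scan, two orders of magnitude below the envelope quoted there.

The same calculation accounts for the large entropy-seeded fraction, $26.7\%$, found in [6]. The two canonical fluctuations have equal variance, so the share of any seed is its squared projection on the direction of $\nabla N$. This direction is almost that of the scalaron. The entropy seed of [6], however, is defined relative to the initial velocity. Its share is
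$$
\frac{\chi'^2/F}{\chi'^2/F+3/(2N^2)}\simeq0.25\qquad\text{for }\chi'=0.1,\ N=68 .
$$
The large fraction thus reflects the choice of initial basis. By (33), the share due to $\delta\chi$ itself is $2y/(N+y)\simeq10^{-4}$.

## 6 Discussion and conclusion

We have replaced a finite scan of the reduced background by estimates for the complete model. The identities (9) and (10) make the region (12) invariant and fix the fate of all its solutions. Equation (29) excludes ghost and gradient instabilities in that region. The bounds (22) and (23) locate the threshold of attraction at $\mu=1/\sqrt2$, within the interval set by (18).

The spectrum is robust for two separate reasons. At $\beta=0$, the correction of order $\chi^2/N$ cancels, and the next one is proportional to $\mu^2-1$. A large derivative coupling spoils the cancellation, but the deviation remains of order $\chi^2/N$ for any fixed $K>0$. For mass ratios of order one, sub-Planckian displacements therefore cannot raise the spectral index by the few parts in a thousand suggested by ACT.

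Results 1–3 concern flat homogeneous backgrounds in $\mathcal D$ and their linear perturbations. They do not cover data above the plateau, nonlinear inhomogeneities or parametric resonance after inflation. Result 4 is an asymptotic expansion, and we have not bounded its remainder with explicit constants. For $\mu\le1/\sqrt2$ the additional field remains important until the end of inflation, so its effect on the spectrum can depend on reheating.
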